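# Canadian Travellers Can Save a Constant Factor in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-Canadian Traveller Problem we must walk from $s$ to $t$ in a known weighted undirected graph in which up to $k$ unknown edges are blocked. The best deterministic competitive ratio is $2k+1$. On general graphs, randomization has been shown to lower the leading constant only in pseudo-polynomial time, to $1+\sqrt2/2\approx1.707$. We give a randomized polynomial-time strategy with ratio $1.685k+1.73$ on every graph. The main idea is to replicate a random part of a shortest path tree and to preserve the way out of that part while it is searched, so that a blocked edge lying on many paths is exposed to only one costly choice.

## 1. Introduction

Planning a route is easy when the map can be trusted. In the *$k$-Canadian Traveller Problem* ($k$-CTP) it cannot. We are given a weighted graph and vertices $s$ and $t$, but up to $k$ edges are blocked, and we notice a blocked edge only on reaching it. The goal is to walk from $s$ to $t$ at small cost compared with the shortest unblocked path.

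For deterministic strategies the best competitive ratio is $2k+1$, and no randomized strategy does better than $k+1$ [13]. Demaine, Huang, Liao and Sadakane [7] gave a randomized polynomial-time strategy that improves $2k+1$ by an $o(1)$ fraction, and a pseudo-polynomial-time strategy with ratio $(1+\sqrt2/2)k+O(1)$. It has remained open whether a constant factor can be saved in polynomial time.

This paper shows that it can. Our strategy has competitive ratio at most
$$\beta k+1.73,\qquad\text{where}\quad \beta=\frac{5}{8\left(\ln\frac43+\frac1{12}\right)}<1.685 .$$
It takes $O((k+1)n^2(m+n\log n))$ time on a graph with $n$ vertices and $m$ edges, and it does not need to know $k$. The constant $\beta$ also improves on the pseudo-polynomial bound. We do not determine the optimal constant.

A related idea appears in the work of Ahmed and Lubiw [1], who compute shortest paths that avoid subpaths revealed only by failed attempts. Their algorithm replicates vertices, which multiplies the obstacles not yet seen. They show that the extra copies do no harm if the shortest path tree is repaired conservatively after each failure.

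A randomized traveller faces a similar multiplication: one blocked edge lies on many candidate paths, and each path is another chance to run into it. We work in nested replicas of parts of a shortest path tree, called *pockets*, and repair the trees as they do. Each random choice is among pockets, and an edge belongs to at most one of them. The edge may still be met from other pockets. However, the preserved part of the tree ensures that such a meeting either happens close to $s$ or is followed cheaply by a second discovery.

### 1.1 Motivation

The $k$-CTP models a driver who has a map but no report of closed roads, or a robot in a building where some doors are locked. The deterministic lower bound uses $k+1$ disjoint paths of equal length, all but one blocked just before $t$. Trying these paths in random order halves the expected loss, and one would like a similar gain on any network.

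Two things stand in the way. Paths overlap, so there is no obvious list to put in random order. Paths also differ in length, and the length of the best open path is unknown. The second difficulty should not be handled by enumerating lengths, since the running time would then depend on the precision of the map.

### 1.2 Preliminaries

The graph $G=(V,E)$ is undirected with positive edge lengths, and $s\ne t$. A set $B$ of at most $k$ edges is *blocked*, and $s$ and $t$ are connected in $G-B$. The set $B$ is fixed before the traveller makes any random choice. Let $\mathrm{OPT}$ be the distance from $s$ to $t$ in $G-B$. A strategy has *ratio* $c$ if the expected length of its walk is always at most $c\cdot\mathrm{OPT}$.

To *try* a path is to follow it until it ends or its next edge is blocked. In the second case that edge is *found*. Our strategy ignores blocked edges that it merely sees in passing. We write $G'$ for $G$ minus the edges found so far. For $e\in B$, let $x(e)$ be the distance in $G-B$ from $s$ to the nearer end of $e$, possibly $\infty$.

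Paths are simple. We write $|P|$ for the length of a path or walk, and $P[u,v]$ for a subpath. Random choices and arithmetic on reals, including logarithms and rounding, take unit time.

### 1.3 Related work

The problem is due to Papadimitriou and Yannakakis [11], and the version with a bounded number of blocked edges was studied by Bar-Noy and Schieber [2]. Westphal [13] proved both lower bounds quoted above. He obtained ratio $2k+1$ by trying a shortest path and returning to $s$ after each failure. Xu et al. [14] obtained the same ratio with a strategy that sometimes continues from the point of failure, as ours does.

Randomized ratio $k+1$ is attained when the $s$-$t$ paths are disjoint [4, 12]. Memoryless strategies cannot beat $2k+O(1)$ [6]. The closest work to ours is that of Demaine et al. [7]; see [8] for a later account of the state of the problem. We share with [7] the ideas of treating a range of near-shortest paths together and of searching a tree in random order. The random offset in our sequence of length bounds is a standard device in online search [9]. Vertex replication in shortest path problems goes back to Martins [10].

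Much smaller ratios are possible in special classes, such as $9$ for unit-weight outerplanar graphs [3] and $O(\sqrt k)$ for unit-weight solid grids [5]. These results do not apply to general graphs.

## 2. Algorithm for reaching $t$

An example shows what we want. Let $u_0,\dots,u_k$ be joined to $t$ by very short edges, all blocked except $u_0t$. Join $s$ to $u_0$ by one path of length 1, and to each other $u_i$ by very many such paths. Trying uniformly random shortest paths finds nearly all the blocked edges. If instead we choose a random subtree of the shortest path tree rooted at $t$, and stay with it until it is exhausted, each blocked edge is found with probability $1/2$.

Now add short connections between the $u_i$. The subtrees no longer confine the short paths. But a failure at $u_it$ now leaves us close to another way to $t$, so one journey from $s$ can find two blocked edges. Our algorithm arranges that one of these two savings applies to every blocked edge far from $s$.

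**Phases.** Let $\lambda=\frac43e^{1/12}\approx1.449$, and draw $U$ uniformly from $[0,1)$ once. Each phase uses the least number $R$ of the form $\lambda^{j+U}$, $j\in\mathbb Z$, that is at least the distance from $s$ to $t$ in $G'$. We split $R=z+r$, where $z=3R/4$ and $r=R/4$.

**Approaches.** A vertex is *near* if its distance from $s$ in $G'$ is at most $z$. During a phase the set of near vertices can only shrink. The *approach* to a near vertex $v$ is a shortest $s$-$v$ path in $G'$. The approach to any other vertex $v$ is a shortest path among those formed by the approach to a near vertex and one more edge of $G'$, ending at $v$. Let $a(v)$ be the length of the approach, or $\infty$ if there is none.

**Regions.** A *region* $(X,o,\rho)$ is a replica of the induced subgraph $G'[X]$, with an *outlet* $o\in X$ and a *radius* $\rho\ge0$. An edge that is found is deleted from every replica.

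Within a region, $d(v)$ is the distance from $v$ to $o$, and $d_f(v)$ is that distance when edge $f$ is removed. The region keeps a shortest path tree rooted at $o$, and $T(v)$ is the tree path from $v$ to $o$. A tree edge $f$ has a lower end $f^-$ and an upper end $f^+$, the upper end being closer to $o$. A vertex $v$ is *below* $f$ if $f$ lies on $T(v)$.

A vertex $p\in X$ is an *entry* if
$$d(p)\le\rho\quad\text{and}\quad a(p)+d(p)\le z+\rho .$$
An entry $p$ is *safe* if, for every edge $f$ of $T(p)$, some vertex $w$ of $T(p)[p,f^-]$ satisfies
$$a(p)+d(p)-d(f^-)+d_f(w)\le z+\tfrac52\rho. \tag{1}$$
Informally, wherever $T(p)$ fails, a cheap second attempt is available. If the outlet is an entry, it is safe.

A phase consists of the call $\mathrm{Search}(V,t,r)$. A call that succeeds leaves the traveller at its outlet, and a call that fails leaves the traveller at $s$.

```
Search(X, o, ρ)
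1  while the region has an entry do
2     if some entry is safe then
3        let v be a safe entry, taking v = o if possible;
         try the approach to v
4     else
5        choose a pocket uniformly at random, and let v be its outlet;
         call Search on the pocket
6     if the approach or the call succeeded then
7        Cross(v); if this reaches o then return success
8     walk back to s
9  return failure
```

Section 2.1 defines the pockets of Line 5, and Section 2.2 describes Line 7.

### 2.1 Replicating the pockets

For a tree edge $f$, put $c(f)=d(f^-)+d_f(f^-)$. We call $f$

- an *inner gate* if $d(f^-)\le\rho/2$ and $c(f)>3\rho/2$;
- an *outer gate* if $d(f^-)>\rho/2$ and $c(f)>2\rho$.

On any path $T(v)$ the outer gates come before the inner gates. A tree edge $f$ that is not a gate satisfies
$$c(f)\le2\rho\qquad\text{and}\qquad d_f(f^-)-d(f^-)\le\tfrac32\rho. \tag{2}$$

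Let $v$ be a vertex of the tree. Let $b$ be the last outer gate on $T(v)$ and $e$ the last inner gate, where these exist. The *anchor* of $v$ is $b^+$ if $b$ exists, and $v$ otherwise.

- If $e$ exists and the anchor $y$ has $d_e(y)>\rho$, then $v$ is *bound to* $e$.
- Otherwise, if $b$ exists, then $v$ is *bound to* $b$.
- Otherwise $v$ is *unbound*.

If one vertex is bound to an outer gate $b$, then so is every vertex below $b$. If some vertex is bound to a gate $g$, then $g^+$ is unbound.

Every gate $g$ to which an entry is bound defines a *pocket*, namely the region
$$\bigl(X_g,\ g^-,\ \rho-d(g^-)\bigr).$$
For an outer gate, $X_g$ is the set of vertices below $g$. For an inner gate, it is the set of vertices below $g$ that are not bound to an outer gate. Since each such $g$ is the last gate of its kind on its tree path, we have the following.

**Observation 2.1.** *The pockets of a region have pairwise disjoint vertex sets, and none contains the outlet of the region.*

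### 2.2 Maintaining and following the tree

When an edge is deleted, we repair the tree of each active region as in [1]. Every tree path that avoids the edge is kept, and Dijkstra's algorithm attaches the remaining vertices. An arbitrary new shortest path tree would not do, because we rely on properties of the old path out of a pocket.

A *trip* begins with an execution of Line 3. It ends when the traveller has walked back to $s$ in Line 8, or when the outermost call succeeds. We always go back by retracing those forward steps of the trip that have not yet been retraced.

The procedure Cross stops as soon as one of its attempts reaches $o$.

```
Cross(v)
A  try T(v)
B  if that attempt found the first edge of the trip, after the trip had
   covered length ℓ, and some vertex w visited by the attempt now has
   ℓ + d(w) ≤ z + 5ρ/2, then go back to w and try T(w)
C  while d(v) ≤ ρ do: go back to v and try T(v)
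```

The edges found on a trip divide its forward steps into *legs*. Each leg ends at a found edge or at $t$. One leg may pass through the outlets of several nested regions.

## 3. Correctness and analysis

The lemmas of this section use only $R=z+r$ and $0<r\le z$. Put
$$M=z+\tfrac52r ,$$
so that $2r\le R+r\le M\le2R$.

### 3.1 Justifying the pockets

We show that a pocket confines all short paths from its entries, and that every entry not bound to a gate is safe. All walks in this subsection lie in one fixed region.

**Lemma 3.1.** *Let $q$ be below the tree edge $f$. Then $c(f)\le d(q)+d_f(q)$. If $q$ lies on a closed walk $C$ through $o$ that traverses $f$ at most once, then $d(q)+d_f(q)\le|C|$. In particular, $c(f)\le|C|$ for every closed walk $C$ through $o$ that traverses $f$ exactly once.*

*Proof.* The tree path from $f^-$ down to $q$ avoids $f$, so $d_f(f^-)\le d(q)-d(f^-)+d_f(q)$. The walk $C$ splits into two walks between $q$ and $o$. One of them avoids $f$ and has length at least $d_f(q)$, and the other has length at least $d(q)$. For the last claim take $q=f^-$. ∎

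**Lemma 3.2.** *Let $p$ be an entry bound to $g$, and let $P$ be a path from $p$ to $o$ with $|P|\le\rho$. Then $P$ traverses $g$ from $g^-$ to $g^+$, and $P[p,g^-]$ lies in $X_g$. In particular, $p$ is an entry of the pocket of $g$.*

*Proof.* We first note:

$(*)$ If $P'$ is a $v$-$o$ path of length at most $\rho$, then $P'$ and $T(v)$ contain the same outer gates.

Otherwise the two paths would form a closed walk of length at most $2\rho$ that traverses an outer gate exactly once, contrary to Lemma 3.1.

If $g$ is outer, then $P$ contains $g$ by $(*)$. If $g$ is inner, then $(*)$ shows that $P$ visits the anchor $y$ of $p$, and $P$ contains $g$ because $d_g(y)>\rho$. This holds for every such $P$, so $d_g(p)>\rho$.

Let $v$ be a vertex that $P$ visits before traversing $g$. The walk $P[p,v]$ followed by $T(v)$ has length at most $\rho$, so it contains $g$. Hence $v$ is below $g$. In particular $P$ enters $g$ at $g^-$.

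Suppose that $g$ is inner and such a vertex $v$ is bound to an outer gate $b$. Applying $(*)$ to $P[v,o]$ and then to $P$ shows that $p$ is below $b$. Then $p$ is bound to $b$, a contradiction. So $v\in X_g$ in both cases.

The last claim follows by taking $P=T(p)$. ∎

**Lemma 3.3.** *Let $y$ be unbound, with $d(y)\le\rho$. There is a $y$-$o$ path $W$ with $|W|\le\rho$ that shares no gate with $T(y)$. Consequently every unbound entry is safe.*

*Proof.* The path $T(y)$ has no outer gate. If it has no inner gate either, take $W=T(y)$.

Otherwise let $e$ be its last inner gate, and let $W$ be a shortest $y$-$o$ path avoiding $e$. Since $y$ is unbound, $|W|\le\rho$. If $W$ contained another inner gate $f$ of $T(y)$, Lemma 3.1 would give
$$c(e)\le d(f^-)+d_e(f^-)\le\rho/2+\rho ,$$
which is impossible.

Now let $y$ be an entry and $f$ an edge of $T(y)$. If $f\notin W$, then (1) holds with $w=y$. If $f\in W$, then $f$ is not a gate, and (1) holds with $w=f^-$ by (2). ∎

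Thus whenever Line 5 is executed, every entry is bound, there is at least one pocket, and every pocket has an entry.

### 3.2 Justifying the second attempt

Our goal is Lemma 3.6: once past its approach, a trip can come back with a single found edge only if that edge is the gate of a pocket we chose. The danger is that, while we search a pocket, other discoveries destroy the paths needed for a second attempt outside it.

Consider the pocket of a gate $g$ at the moment it is chosen. Let $y=g^+$, and let $W$ be the path constructed in Lemma 3.3. Each edge $f$ common to $T(y)$ and $W$ is not a gate. For each such $f$, let $Q_f$ be a shortest $f^-$-$o$ path avoiding $f$. The *guard* of $g$ is the union of $T(y)$, $W$ and these paths $Q_f$.

Let $C_0$ be the closed walk formed by $T(y)$ and $W$, and let $C_f$ be the one formed by $T(f^-)$ and $Q_f$. These closed walks cover the guard. Each has length at most $2\rho$, by Lemma 3.3 and (2).

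**Lemma 3.4.** *No vertex of the guard is below $g$, and every near vertex of the guard is a safe entry.*

*Proof.* Since $g\notin T(y)$, each of the closed walks traverses $g$ at most once. If $g$ is outer, the first claim follows from Lemma 3.1. If $g$ is inner, then $T(y)$ has no gate and $W=T(y)$, whose vertices are not below $g$. Each $f\in T(y)$ then has $d(f^-)\le\rho/2$, so $|C_f|=c(f)\le3\rho/2$. Again Lemma 3.1 applies.

Now let $q$ be a near vertex of the guard. It lies on a closed walk through $o$ of length at most $2\rho$, so $d(q)\le\rho$. Since $a(q)\le z$, it is an entry. Fix an edge $e$ of $T(q)$. It suffices to find $w\in\{q,e^-\}$ with
$$d(q)-d(e^-)+d_e(w)\le\tfrac52\rho. \tag{3}$$
If $e$ is not a gate, take $w=e^-$ and use (2).

Suppose that $e$ is a gate. Let $C$ be one of the closed walks containing $q$, taking $C=C_0$ if possible. Split $C$ into two $q$-$o$ walks. If one of them avoids $e$, then $d(q)+d_e(q)\le2\rho$, and we take $w=q$.

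Otherwise $C$ traverses $e$ twice. Since $T(y)$ and $W$ share no gate, $C=C_f$ for some $f$. Put $u=f^-$. Then $q$ lies on $Q_f$, and $e$ lies on both $T(u)$ and $Q_f[q,o]$. Hence $Q_f[u,q]$ avoids $e$. The path $W$ visits $u$ and avoids $e$, so $d_e(u)\le\rho$. Using Lemma 3.1, we obtain
$$d_e(q)\le|Q_f[u,q]|+\rho,\qquad d_e(e^-)\le c(e)\le d(u)+\rho .$$
Also $d(u)+|Q_f[u,q]|\le|C_f|-d(q)\le2\rho-d(q)$. Therefore
$$\bigl(d(q)+d_e(q)\bigr)+\bigl(d(q)+d_e(e^-)\bigr)\le4\rho+d(q)\le5\rho ,$$
and one of the two choices of $w$ satisfies (3). ∎

**Lemma 3.5.** *During the call on the pocket of $g$, neither $g$ nor any edge of its guard is found. If $x(g)\le z$, then every trip that begins during this call begins with the approach to $g^-$.*

*Proof.* No entry was safe when the pocket was chosen. By Lemma 3.4 the guard had no near vertex then, so it has none later in the phase.

An edge found during the call either has both ends in $X_g$, or is found from a near vertex on an approach. No guard vertex is near or in $X_g$, so no guard edge is found.

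As $g^+$ is on the guard, $g$ could be found only by an approach leaving $g^-$ while $g^-$ is near. But as long as $g^-$ is near, it is an entry of the pocket and is its outlet. Until then, therefore, the call executes only Line 3 with $v=g^-$, and never Line 5. These approaches end at $g^-$, so $g$ is not found.

Finally, if $x(g)\le z$, then one end of $g$ is near throughout the phase, and that end must be $g^-$. ∎

**Lemma 3.6.** *Every trip has the following properties.*

*(a) Its first leg has length at most $R$. Its first two legs, if it has two, have total length at most $M$. Each later leg has length at most $r$.*

*(b) Suppose it ends at $s$ and finds exactly one edge $e$. If $x(e)\le z$, its leg has length $x(e)$. If $x(e)>z$, then $x(e)\le R$, and $e$ is the gate of a pocket whose call returned during the trip.*

*Proof.* (a) By Lemma 3.5 and our rule for repairing trees, when the call on the pocket of $g$ returns, $T(g^-)$ is the same path as when the call began. Its length is the difference of the two radii. So a leg that reaches the outlet of a region of radius $\rho$ continues for length at most $r-\rho$, until it finds an edge or reaches $t$.

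By the definition of an entry, and induction outwards through the regions, the first leg reaches a vertex $u$ in Step A after length at most
$$z+\rho-d(u). \tag{4}$$
Hence it has length at most $R$. A leg that starts in Step C has length at most $\rho+(r-\rho)=r$. Only the second leg can start in Step B, and in that case the first two legs have total length at most $z+\frac52\rho+(r-\rho)\le M$. Since $R+r\le M$, this proves (a).

(b) Suppose $e$ is found on the approach. We have walked an unblocked shortest path of $G'$ to a near end of $e$, and the other end is no closer to $s$ in $G'$. So the leg has length $x(e)\le z$.

Otherwise $e$ is found in Step A of some $\mathrm{Cross}(v)$. The condition of Step B must fail, since a second attempt would lead to another found edge or to $t$. By (1), $v$ was not chosen as a safe entry. So $v=g^-$, where the call on the pocket of $g$ has just returned.

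Suppose $e\ne g$. Then $e$ lies on $T(g^+)$, and the guard was intact until $e$ was found. If $e\notin W$, then $W$ and (4) show that the condition of Step B holds with $w=g^+$. If $e\in W$, then $Q_e$, (2) and (4) show that it holds with $w=e^-$. Hence $e=g$.

The leg reached $g^-$, so $x(g)\le R$. If $x(g)\le z$, then by Lemma 3.5 the leg is a successful approach to the near vertex $g^-$. As $g^+$ is not near, its length is $x(g)$. ∎

### 3.3 Analyzing the ratio and the running time

**Termination.** If $G'$ has an $s$-$t$ path of length at most $R$, then the region $(V,t,r)$ has an entry. Indeed, take the first vertex lying more than $z$ along that path, or $t$ if there is none. So every phase starts with an entry, and after a failed phase $R$ increases.

By Section 3.1, every iteration of the loop starts a trip, either directly or in a recursive call. The recursion has depth at most $n$, by Observation 2.1. Every trip that ends at $s$ finds an edge. Thus the traveller reaches $t$ after at most $k+1$ trips and $(k+1)n$ iterations.

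**Charges.** We charge the length of each trip to the edges it finds. A trip that ends at $s$ costs twice the total length of its legs.

- If it finds one edge, that edge pays for the whole trip.
- If it finds more, the first two pay $M$ each and the others pay $2r$ each. This suffices by Lemma 3.6(a).

On the *final* trip, which reaches $t$, each found edge pays $2r$. Suppose this trip finds $j\ge1$ edges. Its legs have total length at most $M+(j-1)r$, and the steps that are never retraced form an unblocked $s$-$t$ walk. So the uncharged length is at most
$$2M-2r-\mathrm{OPT}=2z+3r-\mathrm{OPT}. \tag{5}$$
If $j=0$, the trip has length between $\mathrm{OPT}$ and $R$, so (5) is again an upper bound.

Each edge is charged at most once in the whole walk. By Lemma 3.6(b), the charge of an edge $e$ in a phase obeys the following rules.

**(C1)** If $x(e)\le z$, it is at most $\max\{2x(e),M\}$.

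**(C2)** If $x(e)>z$, it is at most $2R$. It exceeds $M$ only if $x(e)\le R$ and $e$ is the gate of a pocket whose call returned during the non-final trip that found $e$.

It remains to show that the exception in (C2) does not happen too often. Consider a phase with $R\ge\mathrm{OPT}$. Let $P^*$ be a shortest $s$-$t$ path in $G-B$. Let $p^*$ be its first vertex at distance more than $z$ from $s$ along $P^*$, or $t$ if there is none. Throughout the phase $a(p^*)\le|P^*[s,p^*]|$.

Call a region $(X,o,\rho)$ *good* if $o$ lies on $P^*[p^*,t]$, the path $P^*[p^*,o]$ lies in $X$, and
$$|P^*[p^*,o]|\le\rho,\qquad|P^*[s,o]|\le z+\rho .$$
The region $(V,t,r)$ is good.

**Lemma 3.7.** *Whenever Line 5 is executed in a good region, exactly one pocket is good, and no other pocket contains $p^*$. A call on a good region returns only during the final trip.*

*Proof.* The vertex $p^*$ is an entry of a good region at all times, so a call on such a region cannot fail.

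In Line 5, $p^*$ is bound to a gate $g$. By Lemma 3.2, $P^*[p^*,o]$ stays in $X_g$ until it reaches $g^-$. Its remaining part has length at least $d(g^-)$, so the pocket of $g$ is good. By Observation 2.1, the other pockets do not contain $p^*$, so neither they nor any regions nested in them are good.

When the call on the good pocket returns, the unblocked path $P^*[g^-,o]$ keeps $d(g^-)\le\rho$. Hence $\mathrm{Cross}(g^-)$ continues until it reaches $o$. Repeating this argument in the enclosing regions shows that the current trip reaches $t$. ∎

**Lemma 3.8.** *In a phase with $R\ge\mathrm{OPT}$, an edge $e\in B$ with $x(e)>z$ has expected charge at most $M$, whatever happened before the phase.*

*Proof.* A *round* is an iteration of the loop in a good region. We show that if $e$ has not been found at the start of a round, then its conditional expected charge is at most $M$. We use backward induction on the finite tree of random choices.

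Suppose the round uses a safe entry. By (C2) and Lemma 3.7, it charges $e$ at most $M$. If it does not find $e$, then either the walk ends or induction applies to the next round.

Suppose instead that the round chooses among $N$ pockets. Say that a pocket *owns* $e$ if $e$ is its gate or has both ends in it. By Observation 2.1, at most one pocket owns $e$. There are three kinds of choice.

- *The good pocket.* A new round starts, so the expected charge is at most $M$ by induction.
- *A pocket that is not good and does not own $e$.* Then $e$ is not the gate of this pocket or of any pocket nested in it. By (C2), Lemma 3.7 and induction, the expected charge is at most $M$.
- *A pocket that is not good and owns $e$.* The charge is at most $2R$.

If there is no pocket of the third kind, we are done. If there is one, then $e$ has an end outside the good pocket, so no attempt inside the good pocket can find $e$. No approach can find $e$ either, since $x(e)>z$. Hence if the good pocket is chosen, $e$ can be found only after that call returns. By Lemma 3.7 this is on the final trip, where $e$ pays $2r$. The expected charge is therefore at most
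$$\frac{2R+2r+(N-2)M}{N}\le M. \qquad∎$$

**Theorem 3.9.** *The algorithm has competitive ratio at most $\beta k+1.73$, where $\beta=5/(8\ln\lambda)<1.685$. It runs in $O((k+1)n^2(m+n\log n))$ time.*

*Proof.* Measure lengths in units of $\mathrm{OPT}$. From now on let $R$ be the least of the numbers $\lambda^{j+U}$ that is at least $\mathrm{OPT}$. In these units $R$ has density $1/(R\ln\lambda)$ on $[1,\lambda)$. By Lemma 3.7 no phase has a larger bound, and every earlier phase has bound at most $R/\lambda$. In the phase with bound $R$ we have $M=11R/8$.

Fix $e\in B$ and put $x=x(e)$. We claim that, given $U$, the expected charge of $e$ is at most
$$\varphi_x(R)=\begin{cases}11R/8&\text{if }R<4x/3,\\ 2x&\text{if }4x/3\le R<\lambda x,\\ 2R/\lambda&\text{if }R\ge\lambda x.\end{cases}$$
Since $11\lambda/8<2$, we always have $\varphi_x(R)\ge11R/8$. We also have $\varphi_x(R)\ge2x$ whenever $x\le3R/4$.

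In an earlier phase, (C1) and (C2) show that either the charge is at most $11R/8$, or $x\le R/\lambda$ and the charge is at most $2R/\lambda$. If $e$ is not found in an earlier phase, we use (C1) when $x\le3R/4$ and Lemma 3.8 otherwise. This proves the claim.

Let $I(x)=\int_1^\lambda\varphi_x(R)\,dR/R$, and recall that $\ln(3\lambda/4)=1/12$. For $3/4\le x\le1$,
$$I(x)=\frac{11}8\Bigl(\frac{4x}3-1\Bigr)+\frac{2x}{12}+2(1-x)=\frac58 .$$
For $1\le x\le3\lambda/4$, the inequality $x-x\ln x\le1$ gives
$$I(x)=\frac{11}8\Bigl(\frac{4x}3-1\Bigr)+2x\Bigl(\frac1{12}-\ln x\Bigr)=2(x-x\ln x)-\frac{11}8\le\frac58 .$$
On $[1,\lambda)$ we have $\varphi_x\le\varphi_{3/4}$ when $x<3/4$, and $\varphi_x=\varphi_{3\lambda/4}$ when $x>3\lambda/4$. Thus every blocked edge has expected charge at most $5/(8\ln\lambda)=\beta$.

By (5), the uncharged length is at most $9R/4-1$. Its expectation is at most
$$\frac94\cdot\frac{\lambda-1}{\ln\lambda}-1<1.73 .$$
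This proves the ratio.

For the running time, recall that there are at most $(k+1)n$ iterations. In each, $O(n)$ runs of Dijkstra's algorithm give $a$, $d$ and $d_f$ for all tree edges $f$. One traversal of the subtree below each $f$ then tests (1), so the safe entries and the pockets take $O(n^2)$ further time. Each found edge causes at most $n$ tree repairs. The bound follows. ∎

## 4. Extensions

Part of our constant is the price of not knowing $\mathrm{OPT}$. If the traveller is given an upper bound on it, a single phase suffices, and a different split of $R$ is better.

**Theorem 4.1.** *Given a number $R\ge\mathrm{OPT}$, the traveller can reach $t$, within the same running time, with expected cost at most $\frac{10k+16}{7}R-\mathrm{OPT}$. In particular, if $\mathrm{OPT}$ is known, the ratio is at most $(10k+9)/7$.*

*Proof.* Run one phase with $z=5R/7$ and $r=2R/7$, so that $M=2z=10R/7$. The phase succeeds by Lemma 3.7. By (C1) and Lemma 3.8, every blocked edge has expected charge at most $M$. By (5), the uncharged length is at most $16R/7-\mathrm{OPT}$. ∎

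Knowing $\mathrm{OPT}$ does not help a deterministic traveller in the worst case, since all paths in the example of Section 1.1 have the same length.

## 5. Conclusion

We have shown that a randomized traveller can save a constant factor over every deterministic one, on all graphs and in polynomial time. The strategy needs only shortest path computations in nested replicas of the graph.

The optimal leading constant remains open. It lies between $1$ and $1.685$, and between $1$ and $10/7$ when $\mathrm{OPT}$ is known. Our analysis is wasteful in two places. It assumes that edges found in pairs are always found, and it allows a gate to be reached by a path of length $R$ even when a shorter one is open. Both look like natural places to seek an improvement.
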